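# Sharp strong rate of the Euler scheme for stochastic Volterra equations with singular kernels and Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scalar stochastic Volterra equations with kernel $K(t)=t^{H-1/2}/\Gamma(H+1/2)$, $H\in(0,1/2)$, and a $\gamma$-Hölder diffusion coefficient. Throughout the Mytnik–Salisbury range $\gamma>1/(1+2H)$, we prove that the Euler scheme converges in $L^1$ at rate $n^{-\beta+o(1)}$, where $\beta=\gamma(H+\frac12)-\frac12$. This exponent is optimal: for a Weierstrass coefficient, no method based on the $n$ Brownian increments does better. The argument for the upper bound also gives the strong order $\gamma-\frac34$ for the stochastic heat equation with $\gamma>\frac34$. It contains a short proof of the Mytnik–Perkins uniqueness theorem on the circle.

## 1. Introduction and main result

Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. We study the real-valued stochastic Volterra equation (SVE)
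$$X_t=x_0+\int_0^tK(t-s)b(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dW_s,\qquad 0\le t\le1. \tag{1.1}$$
Here $b:\mathbb R\to\mathbb R$, $\sigma:\mathbb R\to\mathbb R^{1\times m}$, and
$$K(t)=t^{\alpha-1}/\Gamma(\alpha),\qquad \alpha=H+\tfrac12,\qquad H\in(0,\tfrac12).$$
Other time horizons reduce to this one by scaling.

Put $h=1/n$, $t_k=kh$, and $\underline t=t_k$ for $t_k\le t<t_{k+1}$. The Euler scheme is
$$X^n_{t_k}=x_0+\sum_{i<k}K(t_k-t_i)\Big(b(X^n_{t_i})h+\sigma(X^n_{t_i})(W_{t_{i+1}}-W_{t_i})\Big),\qquad X^n_t=X^n_{\underline t}. \tag{1.2}$$
For Lipschitz coefficients its strong order is $H$ [10, 19]. For the variant that integrates the kernel exactly, the limit law of the normalized error was found in [6, 17]. With smoother coefficients the Milstein scheme has order $2H$ [10, 19], and Liu, Hu and Gao [11] study the limit law of its error.

These results leave out the non-Lipschitz coefficients that arise in volatility and population models. Mytnik and Salisbury [16] proved pathwise uniqueness when $\sigma$ is $\gamma$-Hölder with $\gamma>1/(1+2H)$; see also [18]. Non-uniqueness results below this threshold appear in [9, 22]. The uniqueness theorems come without error estimates, and to our knowledge no strong rate is known for general $\gamma$-Hölder coefficients with $\gamma<1$. As noted in [20], the classical methods are obstructed by the fact that $X$ is not a semimartingale. We determine the rate in the whole range $\gamma>1/(1+2H)$.

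**Assumption 1.** There are $L>0$ and $\gamma\in(0,1)$ such that, for all $x,y\in\mathbb R$,
$$|b(x)-b(y)|\le L|x-y|,\qquad |\sigma(x)-\sigma(y)|\le L\big(|x-y|^\gamma+|x-y|\big).$$

**Theorem 1.1.** *Let $\frac1{1+2H}<\gamma<1$ and $\eta>0$, and put*
$$\beta=\gamma\big(H+\tfrac12\big)-\tfrac12 .$$

*(i) Under Assumption 1, equation (1.1) has a pathwise unique continuous strong solution, and*
$$\sup_{t\le1}\mathbb E|X_t-X^n_t|\le Cn^{-\beta+\eta}.$$

*(ii) Let $m=1$, $b=0$ and*
$$\sigma(x)=1+\sum_{j\ge0}2^{-\gamma j}\big(1+\cos(2^jx)\big). \tag{1.3}$$
*These coefficients satisfy Assumption 1. For all large $n$ and every measurable $F:\mathbb R^n\to\mathbb R$,*
$$\mathbb E\big|X_1-F(W_{t_1},\dots,W_{t_n})\big|\ge n^{-\beta-\eta}.$$

The exponent $\beta$ tends to $H$ as $\gamma\to1$ and vanishes exactly at the Mytnik–Salisbury threshold. It is smaller than the consistency order $\gamma H$ by $(1-\gamma)/2$. Part (ii) shows that this loss is unavoidable, even for a bounded and uniformly elliptic coefficient.

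The upper bound is a case of a general stability estimate. Let $\mathcal S(Y)$ be the right side of (1.1) with $X$ replaced by $Y$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Fix constants $(C_p)_{p\ge2}$. For $\varrho\in(0,1]$, call a progressively measurable process $Y$ a *$\varrho$-solution* if
$$\sup_t\|Y_t\|_p\le C_p,\qquad \sup_t\|Y_t-\mathcal S(Y)_t\|_p\le C_p\varrho\qquad\text{for all }p\ge2.$$

**Theorem 1.2.** *Let Assumption 1 hold with $\gamma>\frac1{1+2H}$, and let $\eta>0$. Any two $\varrho$-solutions satisfy*
$$\sup_t\mathbb E|Y_t-Y'_t|\le C\varrho^{\beta/H-\eta},$$
*where $C$ depends only on $\eta$, the data of (1.1), and the constants $C_p$.*

For example, a process with bounded moments that solves (1.1) with a kernel at $L^2$-distance $\varrho$ from $K$ is a $\varrho$-solution. Thus the theorem also applies to kernel approximations of the kind studied in [2].

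The proof extends to the stochastic heat equation on $\mathbb T=\mathbb R/\mathbb Z$, which is an SVE with a singular kernel in infinite dimensions. Let $G$ be the heat kernel of $\frac12\partial_x^2$, let $W$ now be space-time white noise, and let $x_0\in C^{1/2}(\mathbb T)$. The equation is $X=\mathcal S(X)$, where
$$\mathcal S(Y)(t,x)=G_t*x_0(x)+\int_0^t\!\!\int_{\mathbb T}G_{t-s}(x-y)\Big(b(Y(s,y))\,dy\,ds+\sigma(Y(s,y))\,W(dy,ds)\Big). \tag{1.4}$$
We define $\varrho$-solutions as before, taking suprema over $(t,x)$. The exponential Euler scheme is $X^n=\mathcal S(Y^n)$ with $Y^n(t,x)=X^n(\underline t,x)$.

**Theorem 1.3.** *Let Assumption 1 hold with $m=1$ and $\gamma>\frac34$, and let $\eta>0$. Any two $\varrho$-solutions of the heat equation satisfy*
$$\sup_{t,x}\mathbb E|Y(t,x)-Y'(t,x)|\le C\varrho^{4\gamma-3-\eta}.$$
*The equation has a pathwise unique continuous strong solution $X$, and*
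$$\sup_{t,x}\mathbb E|X(t,x)-X^n(t,x)|\le Cn^{-(\gamma-3/4)+\eta}.$$

Pathwise uniqueness for $\gamma>3/4$ was proved on the line by Mytnik and Perkins [14], and it fails below $3/4$ [12]. The new part of Theorem 1.3 is the rate. The strong rates known to us, such as those in [7], require $\sigma$ to be Lipschitz.

We do not treat systems or the endpoint $\gamma=1/(1+2H)$, and we do not remove the factor $n^\eta$. We prove no lower bound for the heat equation. The square-root coefficient of the rough Heston model lies outside our range.

For ordinary stochastic differential equations ($H=\frac12$), Gyöngy and Rásonyi [8] obtained the rate $n^{-(\gamma-1/2)}$ by the Yamada–Watanabe method. Our upper bound instead uses the classical device of upper and lower solutions. We show that two slightly shifted solutions enclose every $\varrho$-solution with high probability, so that only the *mean* of their difference has to be estimated. The enclosure relies on improving the modulus of continuity of a difference near its zeros, an idea from [14, 15, 16]. We need this only at the first zero of a nonnegative function, where a Harnack inequality is available. This is why the proof is short.

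Lower bounds for all methods go back to Clark and Cameron [5]. We use the coupling of noise of Müller-Gronbach and Yaroslavtseva [13]. Coefficients that oscillate at every scale were used by Barlow [3] to construct equations without strong solutions. The multiscale argument of Section 3.5 is what turns the local error into the larger error $n^{-\beta}$.

Section 2 contains the auxiliary estimates. Sections 3.1–3.3 establish the stability results, Sections 3.4–3.5 prepare the lower bound, and Section 3.6 completes the proof of Theorem 1.1.

## 2. Technical lemmas

Throughout, $\varrho$ is a sufficiently small parameter and $\Lambda=\varrho^{-\theta}$, where $\theta\in(0,1)$ is fixed but arbitrarily small. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\varrho^p)$ for every $p$.

If $\|Z\|_p\le C_pa$ for all $p$, then $|Z|\le\Lambda a$ w.o.p., by Markov's inequality. Polynomially many (in $1/\varrho$) events of this kind hold simultaneously w.o.p. If an estimate holds w.o.p. for every $\theta$, a factor $C\Lambda^k$ in it may be replaced by $\Lambda$.

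The following facts are standard; see [1, Sections 2–3] and [21, Chapter 3].

**Lemma 2.1.** *(i) Let $f,g$ be progressively measurable with $\sup_r(\|f_r\|_p+\|g_r\|_p)\le a$, where $p\ge2$. For deterministic $k$,*
$$\Big\|\int_0^1k(r)(f_r\,dr+g_r\,dW_r)\Big\|_p\le C_p\,a\|k\|_{L^2}.$$
*In particular $V_t=\int_0^tK(t-r)(f_r\,dr+g_r\,dW_r)$ satisfies $\|V_t-V_s\|_p\le C_p\,a|t-s|^H$. If $f,g$ have bounded moments of all orders, the Hölder norms of $V$ of order less than $H$ have all moments.*

*(ii) For Lipschitz coefficients, (1.1) has a unique continuous strong solution. For continuous coefficients of linear growth, every continuous solution satisfies $\sup_t\|X_t\|_p\le C_p$, where $C_p$ depends only on $p$, $H$, $|x_0|$ and the growth constant.*

*(iii) If $k\in L^1(0,1)$ is nonnegative and a bounded function $\psi\ge0$ satisfies $\psi\le a+k*\psi$, then $\psi\le C_k\,a$.*

*The analogues of (i) and (ii) hold for (1.4), with increments of order $|t-s|^{1/4}+|x-y|^{1/2}$.*

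**Lemma 2.2.** *Under Assumption 1, the scheme (1.2) is an $n^{-H}$-solution, with constants independent of $n$.*

*Proof.* The process $X^n$ solves (1.1) with $K(t-s)$ replaced by
$$K_n(t,s)=K(\underline t-\underline s)1_{s<\underline t}\le K(\underline t-s)1_{s<\underline t}.$$
The function $\psi(t)=\sup_{s\le t}\|X^n_s\|_p^2$ is finite, by induction over the steps. The Burkholder–Davis–Gundy (BDG) and Minkowski inequalities give $\psi\le C+CK^2*\psi$. Hence $\psi$ is bounded uniformly in $n$. Using the mean value theorem where $t-s>3h$, we also get
$$\int_0^t|K_n(t,s)-K(t-s)|^2ds\le Ch^{2H}+Ch^2\int_{3h}^\infty r^{2\alpha-4}dr\le Ch^{2H}.$$
Lemma 2.1(i) finishes the proof. ∎

**Lemma 2.3.** *(i) Let $N$ be a continuous martingale with $N_0=0$ and $\|\langle N\rangle_1\|_p\le C_p$ for all $p$. Then $|N_1|\le\Lambda(\langle N\rangle_1^{1/2}+\varrho)$ w.o.p.*

*(ii) Let $\varrho=h=1/n$. Let $(d_k)_{k<n}$ be martingale differences with $\|d_k\|_p\le C_p\sqrt h$ for all $p$. Suppose that $\mathbb E[d_k^2|\mathcal F_k]\le q_k\le Ch$, with $q_k$ measurable for $\mathcal F_k$. Then w.o.p., for all $i\le j$,*
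$$\Big|\sum_{k=i}^jd_k\Big|\le\Lambda\Big(h+\sum_{k=i}^jq_k\Big)^{1/2}.$$

*Proof.* For (i), stop $N$ when its bracket reaches $a^2$. By BDG, the stopped martingale is at most $\Lambda a/2$ in absolute value w.o.p. Take a union over dyadic $a\in[\varrho,\varrho^{-1}]$, and use the smallest such $a$ that exceeds $\langle N\rangle_1^{1/2}$.

For (ii), fix $i$ and a dyadic $a\ge\sqrt h$, and put $d_k^a=d_k1\{q_i+\dots+q_k\le a^2\}$. The Burkholder–Rosenthal inequality [4, Theorem 21.1] gives
$$\mathbb E\max_j\Big|\sum_{k=i}^jd^a_k\Big|^p\le C_p\Big(a^p+\sum_k\mathbb E|d_k|^p\Big)\le C_p\,na^p.$$
Conclude as in (i), taking a union over $i$ and $O(\log n)$ values of $a$. ∎

The next lemma is our Harnack inequality. It uses a representation of the forward curve by the past of the path, as in [1, Theorem 4.5]. For $\delta>0$ and $f,g$ with bounded moments, put
$$u_t=\delta+\int_0^tK(t-r)(f_r\,dr+g_r\,dW_r),\qquad \xi_s(t)=\delta+\int_0^sK(t-r)(f_r\,dr+g_r\,dW_r). \tag{2.1}$$

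**Lemma 2.4.** *Fix $0\le s<t'\le t\le1$ with $t-t'\le(t-s)/2$. Almost surely on the event that $u\ge0$ on $[0,s]$,*
$$\xi_s(t')\le2\xi_s(t),\qquad \xi_s(t)\ge c\,\delta(t-s)^\alpha .$$

*Proof.* For $r<s<t$ define
$$P_s(t,r)=\frac{\sin\pi\alpha}{\pi}\,\frac{(t-s)^\alpha}{(s-r)^\alpha(t-r)}.$$
Since $\int_0^\infty w^{-\alpha}(1+w)^{-1}dw=\pi/\sin\pi\alpha$, we have $\int_{-\infty}^sP_s(t,r)\,dr=1$. For $v<s$, the substitution $w=\frac{(s-r)(t-v)}{(t-s)(r-v)}$ leads to the same integral and gives
$$\int_v^sP_s(t,r)K(r-v)\,dr=K(t-v).$$
Set $u_r=\delta$ for $r<0$. The stochastic Fubini theorem now yields
$$\xi_s(t)=\int_{-\infty}^sP_s(t,r)u_r\,dr .$$
The first claim follows because $P_s(t',r)\le2P_s(t,r)$. The second follows by keeping only $r\in[-1,0]$. ∎

**Lemma 2.5.** *Let $p_D$ be the centered Gaussian density of variance $D$. Let $\Lambda\ge2$, and let $w:\mathbb R\to[0,\Lambda]$ be measurable. If $D\ge\Lambda^2\ell$, $D-\ell\le D'\le D$ and $|x-x'|\le\sqrt\ell$, then*
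$$p_{D'}*w(x')\le4\,p_D*w(x)+2\Lambda e^{-(\Lambda-1)^2/2}.$$

*Proof.* For $|y-x|\le\Lambda\sqrt D$,
$$\frac{p_{D'}(x'-y)}{p_D(x-y)}\le\sqrt{D/D'}\,\exp\Big(\frac{|x-y|\,|x-x'|}{D}\Big)\le e\sqrt{4/3}\le4.$$
For the other $y$ we have $|y-x'|\ge(\Lambda-1)\sqrt{D'}$, and the Gaussian tail bound applies. ∎

**Lemma 2.6.** *Let $\zeta=H/(1-\gamma)$, $\ell_*=\varrho^{1/\zeta}$ and $\Lambda\ge2$. Suppose that $\mathfrak m:(0,\infty)\to[0,\Lambda]$ satisfies, for $\ell_*\le\ell\le1$,*
$$\mathfrak m(\ell)\le\Phi(\ell):=\Lambda^5\Big(\varrho+\ell^H\big(\mathfrak m(\Lambda^5\ell)^\gamma+\varrho^\gamma\big)\Big).$$
*Then $\Phi(\ell_*)\le\Lambda^\nu\varrho$, where $\nu=(7+5\zeta)/(1-\gamma)$.*

*Proof.* Let $S=\Lambda\vee\sup_{\ell\ge\ell_*}\ell^{-\zeta}\mathfrak m(\ell)$, which is finite. For $\ell\ge\ell_*$ we have $\varrho\le\ell^\zeta$. Since $H+\gamma\zeta=\zeta$,
$$\Phi(\ell)\le\Lambda^{7+5\zeta}S^\gamma\ell^\zeta .$$
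It follows that $S\le\Lambda^{7+5\zeta}S^\gamma$, so $S\le\Lambda^\nu$. Now take $\ell=\ell_*$. ∎

**Lemma 2.7.** *The function $\sigma$ in (1.3) is bounded, $\gamma$-Hölder and at least $1$. There are $c,c_1\in(0,1)$ and $R\ge1$ with the following properties.*

*(i) For $0<|v|\le1$, every interval of length $R|v|$ contains a point $y$ such that*
$$|\sigma(y')-\sigma(y'')|\ge c|v|^\gamma\quad\text{whenever}\quad |y'-y|\le2c_1|v|,\ \ |y''-y-v|\le2c_1|v|.$$

*(ii) If $Z$ is Gaussian with standard deviation $v\le1$, then $\operatorname{Var}\sigma(Z)\ge cv^{2\gamma}$.*

*Proof.* Hölder continuity follows by splitting the series at $2^j\approx|x-y|^{-1}$.

Put $w(y)=\sigma(y+v)-\sigma(y)$, so that $|w|\le C|v|^\gamma$. Choose $j\ge0$ with $1\le2^j|v|<2$. Let $\psi$ be a Schwartz function such that $\int\psi(t)e^{i\lambda t}dt$ equals $1$ at $\lambda=1$ and vanishes outside $(\frac12,2)$. For every $y_0$,
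$$\Big|\int w(y_0+2^{-j}t)\psi(t)\,dt\Big|=2^{-\gamma j}|\sin(2^{j-1}v)|\ge c|v|^\gamma .$$
For large $R$, the region $|t|>R/2$ contributes at most half of this lower bound. Hence $|w(y)|\ge c|v|^\gamma$ for some $y$ with $|y-y_0|\le R|v|/2$. Hölder continuity gives (i) when $c_1$ is small.

For (ii), apply (i) to the interval centered at $\mathbb EZ$. The variable $Z$ falls in each of the two windows with probability bounded below. ∎

## 3. Proof of the main result

### 3.1. Positivity of a shifted difference

**Proposition 3.1.** *Let $\frac1{1+2H}<\gamma<1$, $0<\eta<\beta/H$ and $\delta=\varrho^{\beta/H-\eta}$. Let $u$ be a continuous process of the form (2.1). Suppose that, for all $p$,*
$$|f|+|g|\le C(|u|^\gamma+|u|)+e,\qquad \sup_t\|u_t\|_p\le C_p,\qquad \sup_t\|e_t\|_p\le C_p\varrho^\gamma. \tag{3.1}$$
*Then $u>0$ on $[0,1]$ w.o.p.*

*Proof.* Let $\mathcal T$ be the uniform grid of $[0,1]$ with $\lceil\varrho^{-4/H}\rceil$ steps. By Lemma 2.1, w.o.p. we have $|u|\le\Lambda$, and $u$ varies by at most $\varrho$ over each step of $\mathcal T$. By Minkowski's inequality, also w.o.p.,
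$$\int_s^tK(t-r)^2e_r^2\,dr\le\Lambda^2\varrho^{2\gamma}(t-s)^{2H}\qquad\text{for all }s<t\text{ in }\mathcal T.$$

We have $u_t-\xi_s(t)=\int_s^tK(t-r)(f_r\,dr+g_r\,dW_r)$. Apply Cauchy–Schwarz to the drift and Lemma 2.3(i) to the stochastic integral, and use $|u|\le\Lambda|u|^\gamma$. This gives, w.o.p. and for all $s\le t$ in $\mathcal T$,
$$|u_t-\xi_s(t)|\le C\Lambda^2\Big(\varrho+(t-s)^H\big(\sup_{[s,t]}|u|^\gamma+\varrho^\gamma\big)\Big). \tag{3.2}$$
The rest of the proof is pathwise on this event.

Suppose that $u$ has a zero, and let $t$ be the last point of $\mathcal T$ not exceeding the first zero. Then $u\ge0$ on $[0,t]$ and $u_t\le\varrho$. Define
$$\mathfrak m(\ell)=\max\{u_r:\ 0\le r\le t,\ t-r\le\ell\}.$$
Given $\ell\in[\ell_*,1]$, let $s$ be the last grid point not exceeding $t-2\ell$, or $s=0$ if there is none. Then $t-s\le3\ell$. For every grid point $t'\in[t-\ell,t]$, (3.2) gives
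$$|u_{t'}-\xi_s(t')|\le\mathcal R:=C\Lambda^2\Big(\varrho+\ell^H\big(\mathfrak m(3\ell)^\gamma+\varrho^\gamma\big)\Big).$$

Taking $t'=t$ gives $\xi_s(t)\le\varrho+\mathcal R$. Lemma 2.4 gives
$$\xi_s(t')\le2\xi_s(t),\qquad \xi_s(t)\ge c\,\delta\ell^\alpha .$$
Both inequalities are trivial if $s=0$, since $\xi_0\equiv\delta$. Therefore $u_{t'}\le2\varrho+3\mathcal R$, and for small $\varrho$ we obtain
$$\mathfrak m(\ell)\le\Phi(\ell),\qquad c\,\delta\ell^\alpha\le\Phi(\ell).$$
Lemma 2.6 now yields
$$c\,\delta\le\Lambda^\nu\varrho\,\ell_*^{-\alpha}=\Lambda^\nu\varrho^{1-\alpha(1-\gamma)/H}=\varrho^{\beta/H-\nu\theta}.$$
This is false for small $\varrho$ when $\nu\theta<\eta$. ∎

### 3.2. The stability estimate

*Proof of Theorem 1.2.* We may assume that $\varrho$ is small and $\eta<\beta/H$. Let $\sigma_\varrho$ be a mollification of $\sigma$ at scale $\varrho$. It is Lipschitz, it satisfies Assumption 1 with the same $L$, and $|\sigma_\varrho-\sigma|\le2L\varrho^\gamma$.

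Put $\delta=\varrho^{\beta/H-\eta}$. Let $X^\pm$ be the strong solutions of (1.1) with initial values $x_0\pm\delta$ and coefficients $b,\sigma_\varrho$. Their moments are bounded uniformly in $\varrho$. Both $X^+-\mathcal S(Y)$ and $\mathcal S(Y)-X^-$ have the form (2.1), and they satisfy (3.1) with
$$e=C\big(\varrho^\gamma+|Y-\mathcal S(Y)|^\gamma+|Y-\mathcal S(Y)|\big).$$
The same holds for $Y'$. By Proposition 3.1, w.o.p. both $\mathcal S(Y)$ and $\mathcal S(Y')$ lie between $X^-$ and $X^+$.

Let $V=X^+-X^-$. Since all these processes have bounded second moments,
$$\mathbb E|Y_t-Y'_t|\le\mathbb E|V_t|+C\varrho,\qquad \mathbb E|V_t|\le\mathbb EV_t+C\varrho .$$
The stochastic integral does not contribute to $\mathbb EV_t$. Hence
$$\mathbb E|V_t|\le2\delta+C\varrho+L\int_0^tK(t-s)\,\mathbb E|V_s|\,ds .$$
Since $\varrho\le\delta$, Lemma 2.1(iii) gives $\mathbb E|V_t|\le C\delta$. ∎

### 3.3. The stochastic heat equation

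*Proof of Theorem 1.3.* Assume $\eta<4\gamma-3$ and put $\delta=\varrho^{4\gamma-3-\eta}$. Let $X^\pm$ solve the heat equation with initial value $x_0\pm\delta$, drift $b\pm\delta$ and noise coefficient $\sigma_\varrho$.

Let $u$ be $X^+-\mathcal S(Y)$ or $\mathcal S(Y)-X^-$. Then $u(0,\cdot)=\delta$. For $s<t$,
$$u(t,x)=\xi_s(t,x)+\int_s^t\!\!\int_{\mathbb T}G_{t-r}(x-y)\big(f\,dy\,dr+g\,W(dy,dr)\big),$$
where $f,g$ satisfy (3.1) and
$$\xi_s(t,x)=\delta(t-s)+G_{t-s}*u(s,\cdot)(x).$$
We show that $u>0$ w.o.p.

Take a grid with $\lceil\varrho^{-16}\rceil$ steps in each variable. W.o.p., $|u|\le\Lambda$ and $u$ varies by at most $\varrho$ on each cell. For $r\le1$ we have $G_r\le Cr^{-1/2}$, and $G_r$ has mass at most $2e^{-\Lambda^2/2}$ outside $\{|y|\le\Lambda\sqrt r\}$. The argument for (3.2) therefore gives, w.o.p. and at all grid points,
$$|u(t,x)-\xi_s(t,x)|\le C\Lambda^2\Big(\varrho+(t-s)^{1/4}\big(\sup_Q|u|^\gamma+\varrho^\gamma\big)\Big), \tag{3.3}$$
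where $Q=[s,t]\times\{y:|y-x|\le\Lambda\sqrt{t-s}\}$.

Suppose that $u$ has a zero. Choose a grid point $(t,x)$ in the same cell as an earliest zero and no later than it. Then $u\ge0$ up to time $t$, and $u(t,x)\le\varrho$. Put
$$\mathfrak m(\ell)=\max\{u(r,y):\ 0\le r\le t,\ t-r\le\ell,\ |y-x|\le\sqrt\ell\}.$$
We use Lemma 2.6 with $H=\frac14$, so that $\ell_*=\varrho^{4(1-\gamma)}$.

For $\ell\in[\ell_*,1]$, let $s$ be the last grid time not exceeding $t-\Lambda^2\ell$, or $s=0$ if there is none. For every grid point $(t',x')$ in the box defining $\mathfrak m(\ell)$, Lemma 2.5 applied to the periodic function $u(s,\cdot)$ gives
$$\xi_s(t',x')\le4\,\xi_s(t,x)+\varrho .$$
Also $\xi_s(t,x)\ge\delta\ell$. Both inequalities are trivial if $s=0$, because $\xi_0(t,x)=\delta(1+t)$.

The set $Q$ attached to $(s,t',x')$ lies in the box defining $\mathfrak m(\Lambda^5\ell)$, and $t'-s\le2\Lambda^2\ell$. Applying (3.3) at $(t,x)$ and at $(t',x')$, we obtain
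$$\mathfrak m(\ell)\le\Phi(\ell),\qquad \delta\ell\le\Phi(\ell).$$
Lemma 2.6 gives $\delta\le\Lambda^\nu\varrho/\ell_*=\varrho^{4\gamma-3-\nu\theta}$. This is a contradiction when $\nu\theta<\eta$.

Thus $\mathcal S(Y)$ and $\mathcal S(Y')$ lie between $X^-$ and $X^+$ w.o.p. As in Section 3.2, the function $\psi(t)=\sup_x\mathbb E|X^+(t,x)-X^-(t,x)|$ satisfies
$$\psi(t)\le4\delta+C\varrho+L\int_0^t\psi(s)\,ds .$$
This proves the stability estimate.

The moments of the scheme are bounded, as in Lemma 2.2. Lemma 2.1 and the assumption $x_0\in C^{1/2}$ then give
$$\|X^n(t,x)-X^n(\underline t,x)\|_p\le C_pn^{-1/4}.$$
So $Y^n$ is an $n^{-1/4}$-solution. By stability, $(Y^n)$ is Cauchy in $L^1$ uniformly in $(t,x)$, and by interpolation in every $L^p$. Its limit has a continuous version that is a strong solution. Every continuous solution is a $\varrho$-solution for all $\varrho$, which gives uniqueness and the stated rate. ∎

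The same final argument, with Theorem 1.2 and Lemma 2.2, shows that (1.1) has a pathwise unique continuous strong solution when $\gamma>1/(1+2H)$.

### 3.4. Two solutions with the same Brownian increments

From now on the coefficients are those of Theorem 1.1(ii), and $\varrho=h=1/n$. Put
$$\varepsilon=h^{\gamma H},\qquad \ell_0=h^{1-\gamma},\qquad \delta=h^\beta .$$
These quantities satisfy
$$\varepsilon^2=\delta^2\ell_0,\qquad \delta^2\ge h,\qquad \varepsilon^2\ell_0\ge h. \tag{3.4}$$

Let $\widetilde W$ be a Brownian motion that agrees with $W$ at the points $t_k$ and has independent bridges between them. Let $\widetilde X$ be the solution driven by $\widetilde W$, and put $u=X-\widetilde X$. The variables $X_1$ and $\widetilde X_1$ have the same joint law with $(W_{t_k})_k$. Hence
$$\mathbb E|u_1|\le2\,\mathbb E|X_1-F(W_{t_1},\dots,W_{t_n})|. \tag{3.5}$$

Define
$$M_t=\int_0^t\sigma(X_s)\,dW_s-\int_0^t\sigma(\widetilde X_s)\,d\widetilde W_s,$$
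with $M_t=0$ for $t<0$. The stochastic Fubini theorem and integration by parts, applied to each solution separately, give
$$M_t=\frac1{\Gamma(1-\alpha)}\int_0^t(t-r)^{-\alpha}u_r\,dr,\qquad u_t=\frac{1-\alpha}{\Gamma(\alpha)}\int_0^\infty(M_t-M_{t-r})\,r^{\alpha-2}\,dr. \tag{3.6}$$
The last integral converges because $M$ is Hölder continuous of every order below $\frac12$, and $1-\alpha<\frac12$.

Let $\mathcal F_k$ be generated by $W$ and $\widetilde W$ up to time $t_k$, and let $\mathbb E_k$ denote conditional expectation given $\mathcal F_k$. After $t_k$, each of the two Brownian motions has increments independent of $\mathcal F_k$. Thus $\Delta_k=M_{t_{k+1}}-M_{t_k}$ are martingale differences, and $\mathbb E_k|\Delta_k|^p\le C_ph^{p/2}$. Set
$$q_k=\mathbb E_k\Delta_k^2,\qquad q(t)=nq_k\quad(t_k\le t<t_{k+1}),\qquad A(I)=\int_Iq(t)\,dt .$$
Note that $q\le C$. We write $\operatorname{osc}_I$ for the oscillation on $I$, and $\omega$ for the modulus of continuity of $M$.

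**Lemma 3.2.** *W.o.p. the following hold for all $t\in[0,1)$ and all intervals $I\subset[0,1]$.*

*(a) $q(t)\ge c\,\varepsilon^2$ and $\big|\sqrt{q(t)}-|\sigma(X_t)-\sigma(\widetilde X_t)|\big|\le\Lambda\varepsilon$.*

*(b) $\Lambda^{-1}|I|^H\le\operatorname{osc}_IX\le\Lambda|I|^H$ whenever $|I|\ge h$.*

*(c) $\operatorname{osc}_IM\le\Lambda(A(I)+h)^{1/2}$.*

*(d) $\int_Iq(t)1\{|M_t-x|\le z\}\,dt\le\Lambda z\,(A(I)+h)^{1/2}$ for all $x\in\mathbb R$ and $z\ge\sqrt h$.*

*(e) $\int_0^h\omega(r)r^{\alpha-2}dr\le\Lambda h^H$.*

*Proof.* The Hölder norms of $X$ and $\widetilde X$ of order below $H$ have all moments, as do those of $M$ of order below $\frac12$. This gives (e) and the upper bound in (b). It also shows that, w.o.p., $\sup|M|\le\Lambda$ and the oscillations of $M$ and $\widetilde X$ over a step are at most $\Lambda\sqrt h$ and $\Lambda h^H$ respectively.

*Proof of (a).* By BDG,
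$$\Delta_k=\big(\sigma(X_{t_k})-\sigma(\widetilde X_{t_k})\big)(W_{t_{k+1}}-W_{t_k})+r_k,\qquad \|r_k\|_p\le C_p\,\varepsilon\sqrt h .$$
The triangle inequality in conditional $L^2$ gives the second assertion at $t=t_k$. The oscillation bounds extend it to all $t$.

For the first assertion, put $\mathcal I=\int_{t_k}^{t_{k+1}}\sigma(X_s)\,dW_s$, and let $\mathcal G$ be generated by $\mathcal F_k$ and $W_{t_{k+1}}$. Given $\mathcal G$, the two integrals that form $\Delta_k$ are independent. Therefore
$$q_k\ge\mathbb E_k\big(\mathcal I-\mathbb E[\mathcal I|\mathcal G]\big)^2 .$$
Given $\mathcal F_k$, the variable $\mathbb E[\mathcal I|\mathcal G]$ is a centered function of $W_{t_{k+1}}$. By Itô's formula for its heat extension, it equals $\int_{t_k}^{t_{k+1}}\vartheta_s\,dW_s$, where $\vartheta_s$ depends only on $\mathcal F_k$ and $W_s$. Consequently
$$q_k\ge\int_{t_k}^{t_{k+1}}\mathbb E_k\big(\sigma(X_s)-\vartheta_s\big)^2ds .$$

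Approximate $X_s$ by
$$Z_s=x_0+\int_0^{t_k}K(s-r)\sigma(X_r)\,dW_r+\sigma(X_{t_k})\int_{t_k}^sK(s-r)\,dW_r,$$
which satisfies $\|X_s-Z_s\|_p\le C_ph^{H+\gamma H}$. Given $\mathcal F_k$ and $W_s$, the variable $Z_s$ is Gaussian with standard deviation $c_H\sigma(X_{t_k})(s-t_k)^H$. Here $c_H>0$ because $K$ is not constant. Lemma 2.7(ii) now gives
$$q_k\ge c\,h\varepsilon^2-C\int_{t_k}^{t_{k+1}}\mathbb E_k|X_s-Z_s|^{2\gamma}ds .$$
The last integral has $L^p$-norm at most $C_ph\varepsilon^{2+2\gamma}$. This proves (a).

*Proof of the lower bound in (b).* Let $r<s$. Given the past of $W$ up to time $r$, the increment $X_s-X_r$ is a constant plus a centered variable. The latter has variance at least $c(s-r)^{2H}$ and fourth moment at most $C(s-r)^{4H}$. By the Paley–Zygmund inequality, $|X_s-X_r|\ge c(s-r)^H$ with conditional probability at least $c$.

Split a fixed interval $I$ into $\lceil\Lambda\rceil$ equal pieces. We get $\operatorname{osc}_IX\ge c(|I|/\Lambda)^H$, except with probability $(1-c)^\Lambda$. A union over intervals with endpoints in $\frac h4\mathbb Z$ finishes the proof.

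*Proof of (c).* For unions of steps, apply Lemma 2.3(ii). For other intervals, use in addition the oscillation bound over a step and $q_k\le Ch$.

*Proof of (d).* The case $z\ge1$ is trivial. By rounding, and at the cost of a factor $C\Lambda$, it suffices to bound $\sum_kq_k1\{|M_{t_k}-x|\le z\}$ when $I$ is a union of steps, $x\in\sqrt h\,\mathbb Z\cap[-2\Lambda,2\Lambda]$, and $z\in[\Lambda\sqrt h,C\Lambda]$ is dyadic. There are polynomially many such choices.

Let $\varphi(y)=(z^2+(y-x)^2)^{1/2}$. This function is convex and $1$-Lipschitz, and $\varphi''\ge c/z$ on $\{|y-x|\le2z\}$. Hence
$$\mathbb E_k\varphi(M_{t_{k+1}})-\varphi(M_{t_k})\ge\frac cz\,1\{|M_{t_k}-x|\le z\}\;\mathbb E_k\big[\Delta_k^2;\,|\Delta_k|\le z\big].$$
Since $z\ge\Lambda\sqrt h$, the conditional moment bounds give $\mathbb E_k[\Delta_k^2;|\Delta_k|>z]\le h^2$. On the event (a), this is at most $q_k/2$.

Put $d_k=\varphi(M_{t_{k+1}})-\mathbb E_k\varphi(M_{t_{k+1}})$, so that $\mathbb E_kd_k^2\le q_k$. Summing over the steps of $I$ gives
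$$\sum_kq_k1\{|M_{t_k}-x|\le z\}\le Cz\Big(\operatorname{osc}_IM+\Big|\sum_kd_k\Big|\Big).$$
Now apply (c) and Lemma 2.3(ii). ∎

### 3.5. A lower bound for the quadratic variation

Part (a) of Lemma 3.2 gives only $A([0,\frac12])\ge c\,\varepsilon^2$. We now improve $\varepsilon$ to almost $\delta$. The mechanism is that a small value of $A$ keeps $M$ near one level for most of the time. By (d), this forces $\sqrt A$ to decrease almost linearly along a sequence of shrinking intervals, which contradicts (a) near the length $\ell_0$.

**Proposition 3.3.** *Let $\eta>0$ and $I_0=[0,\frac12]$. If $\theta$ is small and $n$ is large, then on the event of Lemma 3.2,*
$$A(I_0)>\tfrac14\,\delta^2n^{-2\eta}.$$

*Proof.* Put $\mu=\delta^{2\gamma H}$, a negative power of $n$. Choose an even integer $B\asymp n^{\eta'}$, with $\eta'>0$ so small that
$$B\le\mu^{-1},\qquad B^{5\gamma/\beta}\le n^\eta .$$
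Let $j_0=\lceil1/\eta'\rceil+1$. We choose $\theta$ last, so any fixed power of $\Lambda$ is negligible against any fixed positive power of $B$. Set
$$a_j=\Lambda^{3j}\delta n^{-\eta},\qquad D_j=\tfrac12B^{-j}.$$
We may assume that $a_j\le\delta n^{-3\eta/4}$ for $j\le j_0$. Suppose, for a contradiction, that $A(I_0)\le a_0^2D_0^2$.

*Step 1: $u$ varies much less than $X$.* In this step $\omega$ is the modulus of $M$ on $(-\infty,\frac12]$. By (c) and (3.4), $\omega(r)\le C\Lambda\min(\sqrt r,\delta)$ for $r\ge h$. The second identity in (3.6), together with (e), gives
$$\sup_{I_0}|u|\le C\Lambda\delta^{2H}. \tag{3.7}$$
By (a), $\sqrt q\le C\Lambda\mu$ on $I_0$. So (c) improves to $\omega(r)\le C\Lambda^2(\mu\sqrt r+\sqrt h)$. Using (3.6) and (e) again, we obtain for $s,t\in I_0$
$$|u_t-u_s|\le C\int_0^\infty\omega(r\wedge|t-s|)\,r^{\alpha-2}dr\le C\Lambda^2\big(\mu|t-s|^H+h^H\big). \tag{3.8}$$

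*Step 2: $A$ controls $u$.* Call an interval $I\subset I_0$ *regular* if $\sup_I|u|\le\Lambda^{-2}|I|^H$. By (3.7), $I_0$ is regular. We claim that every regular interval satisfies
$$\int_I|u_t|^{2\gamma}dt\le\Lambda^\kappa A(I),\qquad \kappa=8+2/H. \tag{3.9}$$

By (a), the set where $|u|\le2\Lambda^3h^H$ contributes at most $C\Lambda^6A(I)$.

Now let $\lambda\ge\Lambda^3h^H$ be dyadic, and suppose that $E_\lambda=\{t\in I:\lambda\le|u_t|<2\lambda\}$ is not empty. Put $\ell=(2R\Lambda\lambda)^{1/H}$, with $R$ from Lemma 2.7. Regularity gives $h\le\ell\le|I|$. Partition $I$ into intervals $J$ with lengths in $[\ell,2\ell]$.

Suppose that $J$ contains a point $t_*\in E_\lambda$, and put $v=-u_{t_*}$. By (3.8), $|u+v|\le c_1\lambda$ on $J$. By (b), the range of $X$ on $J$ has length at least $2R\lambda\ge R|v|$. It therefore contains a point $y$ as in Lemma 2.7(i).

By (b) again, $|X-y|\le c_1\lambda$ on a subinterval of $J$ of length $(c_1\lambda/\Lambda)^{1/H}\ge h$. On this subinterval $|\widetilde X-y-v|\le2c_1\lambda$. Lemma 2.7(i) and (a) then give
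$$c\lambda^\gamma\le|\sigma(X)-\sigma(\widetilde X)|\le C\Lambda\sqrt q .$$
Hence $A(J)\ge c\Lambda^{-2-2/H}\lambda^{2\gamma}|J|$. Summing over $J$, and then over the $O(\log n)$ values of $\lambda$, proves (3.9).

*Step 3: passing to a smaller interval.* Suppose that we have regular intervals $I_0\supset\dots\supset I_j$, each contained in the right half of the previous one, with
$$|I_i|=D_i,\qquad A(I_i)\le a_i^2D_i^2\qquad(i\le j).$$
Suppose also that $D:=D_j\ge\ell_0B^{5\gamma/\beta}$, which forces $j<j_0$. We construct $I_{j+1}$.

Let $\bar u_i$ be the average of $|u|$ over $I_i$. We have
$$\frac1{2\gamma}=\alpha-\frac\beta\gamma,\qquad a_i^{1/\gamma}\le a_j\,\delta^{(1-\gamma)/\gamma}=a_j\,\ell_0^{\beta/\gamma}.$$
So (3.9) and Jensen's inequality give
$$\bar u_i\le\Lambda^\kappa(a_i^2D_i)^{1/(2\gamma)}\le\Lambda^\kappa a_jD_i^\alpha(\ell_0/D_i)^{\beta/\gamma}\le\Lambda^\kappa B^{-5}a_jD_i^\alpha . \tag{3.10}$$
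In particular $\bar u_j\le\Lambda^\kappa\mu D^H$. Also $h^H=\varepsilon\ell_0^H\le\mu D^H$. By (3.8),
$$\sup_{I_j}|u|\le C\Lambda^\kappa\mu D^H\le\Lambda^{-2}(D/B)^H .$$
Thus every subinterval of $I_j$ of length $D/B$ is regular.

Let $s_i$ be the left endpoint of $I_i$, and let $I'$ be the right half of $I_j$. For $t\in I'$, split the first integral in (3.6) at $s_j$. This writes $M=M^{\rm old}+M^{\rm new}$, where $M^{\rm old}$ is the integral over $[0,s_j]$. By (3.10),
$$\int_{I'}|M^{\rm new}_t|\,dt\le CD^{2-\alpha}\bar u_j\le C\Lambda^\kappa B^{-5}a_jD^2 .$$
If $t\in I'$ and $r\in[s_i,s_{i+1})$ with $i<j$, then $t-r\ge D_{i+1}/2$. Therefore
$$\Big|\frac{d}{dt}M^{\rm old}_t\Big|\le C\sum_{i<j}D_{i+1}^{-1-\alpha}D_i\,\bar u_i\le Cj_0\Lambda^\kappa B^{-3}a_j .$$

Let $x$ be the value of $M^{\rm old}$ at the right endpoint of $I'$, and put $z=a_jD/B$. Then
$$\int_{I'}|M_t-x|\,dt\le Cj_0\Lambda^\kappa B^{-3}a_jD^2<z\,\frac DB .$$
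Hence every subinterval of $I'$ of length $D/B$ contains a point where $|M-x|\le z$.

By (a) and (3.4), $B^2z^2\ge A(I_j)\ge c\,\varepsilon^2D\ge c\,hB^5$. In particular $z\ge\sqrt h$. Part (d) gives
$$\int_{I'}q(t)1\{|M_t-x|\le\Lambda^4z\}\,dt\le2B\Lambda^5z^2 .$$
Divide $I'$ into $B/2$ intervals of length $D/B$. On one of them, say $J$, this integral is at most $4\Lambda^5z^2$.

On $J$, the path $M$ cannot leave the band $\{|M-x|\le\Lambda^4z\}$. Otherwise there would be a subinterval of $J$ on which $M$ stays in the band and oscillates by at least $(\Lambda^4-1)z$. But (c) bounds that oscillation by $\Lambda(4\Lambda^5z^2+h)^{1/2}\le3\Lambda^{7/2}z$. Therefore
$$A(J)\le4\Lambda^5z^2\le a_{j+1}^2D_{j+1}^2,$$
and we take $I_{j+1}=J$.

*Step 4: the contradiction.* Repeat Step 3 until $D_j<\ell_0B^{5\gamma/\beta}\le\ell_0n^\eta$. This happens for some $j\le j_0$. By (a) and (3.4),
$$c\,\delta^2\ell_0D_j\le A(I_j)\le a_j^2D_j^2\le\delta^2n^{-3\eta/2}\,\ell_0n^\eta D_j .$$
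This is impossible for large $n$. ∎

### 3.6. Conclusion

*Proof of Theorem 1.1.* Existence and uniqueness were established at the end of Section 3.3. By Lemmas 2.1 and 2.2, both $X$ and $X^n$ are $n^{-H}$-solutions. Theorem 1.2 gives (i).

For (ii), take $\eta$ so small that $\beta+3\eta<\frac12$, and then take $\theta<\eta$ as in Proposition 3.3. Apply Lemma 3.2(d) on $I_0$ with $x=0$ and $z=\sqrt h\vee\sup_{I_0}|M|$. Since $A(I_0)\ge h$, this gives $\sqrt{A(I_0)}\le2\Lambda z$. By Proposition 3.3, w.o.p.,
$$\sup_{I_0}|M|\ge\delta n^{-2\eta}.$$

For $t\le\frac12$ put $N_t=\int_0^tK(1-s)\,dM_s$, defined by integration by parts. Then $N_{t_k}=\mathbb E_ku_1$. On $I_0$ the function $K(1-\cdot)$ is smooth and bounded away from zero, so
$$\sup_{I_0}|M|\le C\sup_{I_0}|N|.$$
Moreover, w.o.p. $N$ oscillates by at most $C\Lambda\sqrt h=o(\delta n^{-2\eta})$ over each step. Hence, with probability at least $\frac12$,
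$$\max_k|\mathbb E_ku_1|\ge c\,\delta n^{-2\eta}.$$
Doob's maximal inequality gives $\mathbb E|u_1|\ge c\,n^{-\beta-2\eta}$. Since $\eta$ is arbitrary, (3.5) proves (ii). ∎
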